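\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Dx}{{\Delta x}}
\newcommand{\Dt}{{\Delta t}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\mathbb{P}_{\Delta x}}
\newcommand{\D}{\mathcal{D}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\d}{\,\mathrm{d}}

\begin{document}
\title[A short convergence proof for the Hunter--Saxton equation]{A short convergence proof for numerical conservative solutions of the Hunter--Saxton equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given that the numerical method of Grunert, Nordli, and Solem converges to a conservative solution of the Hunter--Saxton equation. It rests on a quadratic form which the exact evolution preserves and which each projection can lower only slightly. No compactness argument is needed. The whole family of approximations converges, with an explicit rate, and the initial energy need not have compact support.
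\end{abstract}

\maketitle

\section{Introduction}
\noindent We consider the Hunter--Saxton equation
\begin{equation}\label{eq:HS}
u_t+uu_x=\frac12\int_{-\infty}^x u_x^2\d y-\frac14\int_{-\infty}^\infty u_x^2\d y,
\end{equation}
which originates in the theory of nematic liquid crystals \cite{HS}. Its solutions remain continuous, but their slope can blow up in finite time, and energy can then concentrate on a null set. This is known as wave breaking.

Conservative solutions retain the concentrated energy. They are described by $u$ together with the distribution function $F$ of an energy measure $\mu$ of total mass $F_\infty$, and they solve
\begin{equation}\label{eq:sys}
u_t+uu_x=\frac12F-\frac14F_\infty,\qquad F_t+uF_x=0.
\end{equation}
As in \cite{GNS}, we only require $u_x^2\d x\leq\mu$, which also covers the two-component Hunter--Saxton system. Such solutions were constructed along characteristics in \cite{BHR,N}. Uniqueness theorems, for more restrictive notions of solution, can be found in \cite{GL,GLW,GH}; they will not be used here.

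Wave breaking is harmless if the graph of $(u,F)$ is viewed as a curve in $\R^3$.

\begin{example}[The graph of a peakon]
For the solution in \cite[Example 1.1]{GNS}, the part of the graph that carries energy is the segment
\begin{equation*}
(x,u,F)=\big((1-\tfrac t2)^2\xi,\,-(1-\tfrac t2)\xi,\,1+\xi\big),\qquad |\xi|\leq1.
\end{equation*}
As $t\to2$ the slope $u_x$ blows up and $F$ develops a jump, while the segment merely turns parallel to the $F$-axis.
\end{example}

\subsection{Convergence results for numerical methods}
Difference schemes that converge to dissipative solutions were given in \cite{HKR}. For conservative solutions, Grunert, Nordli, and Solem \cite{GNS} alternate exact evolution and piecewise linear projection, with $\Dt$ proportional to $\sqrt{\Dx}$. Their main result \cite[Theorems 2.19 and 2.20]{GNS} is that, if the initial energy has compact support, a subsequence of the approximations converges to a conservative solution. They also obtain the rate $\mathcal O(\Dx^{1/2})$ for Lipschitz continuous solutions \cite[Theorem 2.21]{GNS}. Their convergence proof, the only one we know of for this scheme, bounds the support, the domain of dependence, and the moduli of continuity of the approximations, applies the Arzel\`a--Ascoli and Kolmogorov theorems, and then estimates the residuals in both weak formulations.

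A later method \cite{CGNS} projects only the initial data, and Christiansen \cite{C} proved that it converges at the rate $\mathcal O(\Dx^{1/4})$ in the conservative case. The difficulty with the scheme of \cite{GNS} is that it projects about $\Dx^{-1/2}$ times, and each projection can change $u$ by about $\Dx^{1/2}$. Adding up these errors gives nothing.

In this paper we show that, in effect, only their squares add up. Consider
\begin{equation*}
(\tilde x-x)(\tilde F-F)-(\tilde u-u)^2,
\end{equation*}
where $(\tilde x,\tilde u,\tilde F)$ ranges over the numerical graph and $(x,u,F)$ over the exact one. The infimum of this quantity starts at zero, is unchanged by the evolution, and drops by at most $\frac14F_\infty\Dx$ at each projection. Taking $\tilde x=x$ bounds the error in $u$, and taking $\tilde F=F$ leads to a bound on the error in $F$. This argument, given in Section~\ref{sec:apriori}, replaces both the compactness and the consistency analysis. In Section~\ref{sec:conv} we deduce all three theorems of \cite{GNS}, without subsequences or compact support, with the rate $\mathcal O(\Dx^{1/4})$ in general and $\mathcal O(\Dx^{3/4})$ for Lipschitz continuous solutions.

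The proofs use only standard real analysis, but several ideas are borrowed. Lemma~\ref{lem:graph} and Theorem~\ref{thm:weak} are the Lagrangian construction of \cite{BHR,N}, reproved for completeness. The invariance of the quadratic form appears there in infinitesimal form, as the conservation of $y_\xi H_\xi-U_\xi^2$. Comparing two solutions at equal values of $F$ is the idea behind the metric in \cite{CGH}. Finally, condition \eqref{eq:closeQ} and identity \eqref{eq:chord} below correspond to the $\epsilon$-enlargement of a monotone operator and its transportation formula \cite{BIS,BSS}, which were extended to general quadratic forms in \cite{BC}.

\section{Exact and numerical solutions as curves}
\noindent We work in the same space as \cite{GNS}. The total energy $F_\infty>0$ is fixed throughout; if $F_\infty=0$, then $u$ is constant and there is nothing to prove.

\begin{definition}
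A pair $(u,F)$ belongs to $\D$ if $u$ is bounded and locally absolutely continuous, $F(x)=\mu((-\infty,x))$ for a positive Radon measure $\mu$ of mass $F_\infty$, and $\int_a^bu_x^2\d x\leq\mu((a,b))$ for all $a<b$. Its graph is
\begin{equation*}
\Gamma(u,F)=\{(x,u(x),f)\mid x\in\R,\ F(x)\leq f\leq F(x^+)\}.
\end{equation*}
\end{definition}

The graph determines the pair. If $p=(p_1,p_2,p_3)\in\Gamma(u,F)$ and $|p_1-x|\leq\delta$, then the Cauchy--Schwarz inequality and the monotonicity of $F$ give
\begin{equation}\label{eq:near}
|p_2-u(x)|\leq\sqrt{F_\infty\delta},\qquad |p_3-F(x)|\leq\mu([x-\delta,x+\delta]).
\end{equation}
We identify $p\in\R^3$ with the matrix $\left(\begin{smallmatrix}p_1&p_2\\p_2&p_3\end{smallmatrix}\right)$ and set
\begin{equation*}
Q(p)=\det p=p_1p_3-p_2^2,\qquad K=\{p\mid p_1\geq0,\ p_3\geq0,\ Q(p)\geq0\}.
\end{equation*}
Thus $K$ is the convex cone of positive semidefinite matrices. A Lipschitz curve $\gamma=(y,U,H)\colon\R\to\R^3$ is called \emph{admissible} if its increments $\gamma(\eta)-\gamma(\xi)$, $\xi\leq\eta$, lie in $K$, the functions $y(\xi)-\xi$ and $U$ are bounded, $H(-\infty)=0$, and $H(\infty)=F_\infty$.

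\begin{lemma}\label{lem:graph}
The graphs of the pairs in $\D$ are exactly the images of the admissible curves. The pair is recovered from the curve by $u\circ y=U$ and $\mu=y_\#(H_\xi\d\xi)$.
\end{lemma}

\begin{proof}
Parametrize a graph by $\xi=x+f$, which takes each real value once. Then $y$ and $H$ are nondecreasing, $y+H=\xi$, and for $\xi\leq\eta$ the Cauchy--Schwarz inequality gives
\begin{equation*}
(U(\eta)-U(\xi))^2\leq(y(\eta)-y(\xi))(H(\eta)-H(\xi)).
\end{equation*}
Hence the curve is admissible.

Conversely, for an admissible curve each $y^{-1}(x)$ is a nonempty interval $[\xi_-,\xi_+]$, on which $U$ has a constant value $u(x)$. With $\mu=y_\#(H_\xi\d\xi)$ we have $F(x)=H(\xi_-)$ and $F(x^+)=H(\xi_+)$. So the image of the curve is $\Gamma(u,F)$, and
\begin{equation*}
|u(b)-u(a)|\leq\sqrt{b-a}\sqrt{F(b)-F(a)},\qquad a<b.
\end{equation*}
Summing over disjoint intervals and using the Cauchy--Schwarz inequality shows that $u$ is absolutely continuous. Dividing by $b-a$ shows that $u_x^2\leq F'$ almost everywhere. Since $\int_a^bF'\d x\leq\mu((a,b))$, the pair belongs to $\D$.
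\end{proof}

The characteristic equations of \eqref{eq:sys} are
\begin{equation}\label{eq:char}
y_t=U,\qquad U_t=\tfrac12H-\tfrac14F_\infty,\qquad H_t=0.
\end{equation}
Their flow is the group of affine maps
\begin{equation*}
S_tp=\Big(p_1+tp_2+\tfrac{t^2}4\big(p_3-\tfrac12F_\infty\big),\ p_2+\tfrac t2\big(p_3-\tfrac12F_\infty\big),\ p_3\Big).
\end{equation*}
In matrix form $S_tq-S_tp=A(q-p)A^{\top}$ with $A=\left(\begin{smallmatrix}1&t/2\\0&1\end{smallmatrix}\right)$. Therefore $S_t$ maps admissible curves to admissible curves and, since $\det A=1$,
\begin{equation}\label{eq:inv}
Q(S_tq-S_tp)=Q(q-p).
\end{equation}
By Lemma~\ref{lem:graph} we can define $T_t\colon\D\to\D$ through $\Gamma(T_t(u,F))=S_t\Gamma(u,F)$.

Let $\p(u,F)$ be the piecewise linear interpolant of $(u,F)$ at the points $x_j=j\Dx$, $j\in\Z$. Its graph, also written $\p\Gamma$, is the polygon inscribed in $\Gamma=\Gamma(u,F)$ with vertices $(x_j,u(x_j),F(x_j))$. The edge vectors lie in $K$, so the polygon, parametrized by $x$, is admissible. Hence $\p$ maps $\D$ to $\D$.

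\begin{definition}\label{def:num}
The numerical solution with initial data $(u_0,F_0)\in\D$ is
\begin{equation*}
(u_\Dx,F_\Dx)(t)=\p T_\tau(\p T_\Dt)^n\p(u_0,F_0),\qquad t=n\Dt+\tau,\quad 0\leq\tau<\Dt,
\end{equation*}
where, for a fixed $\alpha\in(0,1]$,
\begin{equation}\label{eq:cfl}
\Dt=\frac{\alpha}{2\sqrt{F_\infty}}\sqrt{\Dx}.
\end{equation}
\end{definition}

\begin{remark}\label{rem:cfl}
For $0\leq\tau\leq\Dt$, an edge vector $(\Dx,v,f)$ evolves into one with first component $\Dx+\tau v+\frac14\tau^2f\geq\Dx-\tau\sqrt{F_\infty\Dx}\geq\frac12\Dx$. Between projections the pair is thus continuous and piecewise linear, with break points moving according to \eqref{eq:char}. So Definition~\ref{def:num} is the scheme of \cite{GNS}, with the time step used in the convergence theorems there.
\end{remark}

\subsection{A priori bounds}\label{sec:apriori}
We measure the distance between two graphs as follows.

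\begin{definition}
Let $\epsilon,\delta\geq0$. A graph $\tilde\Gamma$ is $(\epsilon,\delta)$-close to a graph $\Gamma$ if every $q\in\tilde\Gamma$ satisfies
\begin{subequations}
\begin{align}
Q(q-p)&\geq-\epsilon&&\text{for all }p\in\Gamma,\label{eq:closeQ}\\
|q_1-p_1|&\leq\delta&&\text{for some }p\in\Gamma\text{ with }p_3=q_3.\label{eq:closex}
\end{align}
\end{subequations}
\end{definition}

Every graph is $(0,0)$-close to itself, because its increments lie in $K$. Moreover, \eqref{eq:closeQ} implies
\begin{equation}\label{eq:key}
|q_2-p_2|\leq\sqrt\epsilon\qquad\text{whenever } q_1=p_1\text{ or }q_3=p_3.
\end{equation}
The next lemma is the core of the proof.

\begin{lemma}\label{lem:step}
Let $\tilde\Gamma=\Gamma(\tilde u,\tilde F)$ be $(\epsilon,\delta)$-close to $\Gamma$.
\begin{enumerate}
\item[(i)] For $\tau\geq0$, the graph $S_\tau\tilde\Gamma$ is $(\epsilon,\delta+\tau\sqrt\epsilon)$-close to $S_\tau\Gamma$.
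\item[(ii)] If $\tilde F(x_{j+1})-\tilde F(x_j)\leq m$ for all $j$, then $\p\tilde\Gamma$ is $(\epsilon+\frac14m\Dx,\delta+\Dx)$-close to $\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Condition \eqref{eq:closeQ} is preserved by \eqref{eq:inv}. If $q$ and $p$ are as in \eqref{eq:closex}, then $S_\tau q-S_\tau p$ has third component zero and first component $q_1-p_1+\tau(q_2-p_2)$. By \eqref{eq:key}, the latter is at most $\delta+\tau\sqrt\epsilon$ in absolute value.

(ii) A point of $\p\tilde\Gamma$ has the form $q=(1-s)a+sb$, where $s\in[0,1]$ and $a,b\in\tilde\Gamma$ are consecutive vertices. Here $Q(b-a)\leq(b_1-a_1)(b_3-a_3)\leq m\Dx$. Since $Q$ is a quadratic form, every $p\in\Gamma$ satisfies
\begin{equation}\label{eq:chord}
Q(q-p)=(1-s)Q(a-p)+sQ(b-p)-s(1-s)Q(b-a)\geq-\epsilon-\tfrac14m\Dx.
\end{equation}
By the intermediate value theorem, the arc of $\tilde\Gamma$ from $a$ to $b$ contains a point $q'$ with $q'_3=q_3$. As $q_1$ and $q_1'$ lie in the same grid cell, $|q_1-q'_1|\leq\Dx$. Now apply \eqref{eq:closex} to $q'$.
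\end{proof}

We also record the regularity of the exact evolution.

\begin{lemma}\label{lem:reg}
Let $(u,F)(t)=T_t(u_0,F_0)$ with $(u_0,F_0)\in\D$, let $s,t\in[0,T]$, and put $r=(\|u_0\|_\infty+\frac14F_\infty T)|t-s|$. Then
\begin{align*}
|u(t,x)-u(s,x')|&\leq\tfrac14F_\infty|t-s|+\sqrt{F_\infty(r+|x-x'|)},\\
|F(t,x)-F(s,x)|&\leq\mu(s,[x-r,x+r]).
\end{align*}
\end{lemma}

\begin{proof}
The point $p=S_{s-t}(x,u(t,x),F(t,x))$ lies on the graph at time $s$. By \eqref{eq:char} we have $|p_1-x|\leq r$, $|p_2-u(t,x)|\leq\frac14F_\infty|t-s|$, and $p_3=F(t,x)$. Both bounds now follow from \eqref{eq:near}.
\end{proof}

\subsection{Convergence}\label{sec:conv}
Fix $T>0$ and set $N=T/\Dt+2$. The numerical solution at any time $t\leq T$ involves at most $N$ projections, and by \eqref{eq:cfl},
\begin{equation}\label{eq:N}
N\Dx=\frac{2T}{\alpha}\sqrt{F_\infty\Dx}+2\Dx.
\end{equation}

\begin{theorem}\label{thm:conv}
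Let $(u_0,F_0)\in\D$ and $(u,F)(t)=T_t(u_0,F_0)$. Put $\epsilon=\frac14F_\infty N\Dx$ and $\delta=N\Dx+T\sqrt\epsilon$. Then, for all $t\in[0,T]$,
\begin{equation}\label{eq:error}
\|u_\Dx(t)-u(t)\|_\infty\leq\sqrt\epsilon,\qquad\|F_\Dx(t)-F(t)\|_1\leq2F_\infty\delta,
\end{equation}
and both bounds are $\mathcal O(\Dx^{1/4})$. As $\Dx\to0$, we have $u_\Dx\to u$ uniformly on $[0,T]\times\R$ and $F_\Dx-F\to0$ in $C([0,T],L^1(\R))$. For every $t$, moreover, $F_\Dx(t,x)\to F(t,x)$ for all but countably many $x$.
\end{theorem}

\begin{proof}
Both solutions start from $\Gamma(u_0,F_0)$ and undergo the same evolutions, of total duration $t$. In between, the numerical one is projected at most $N$ times. By Lemma~\ref{lem:step} with $m=F_\infty$, the numerical graph at time $t$ is $(\epsilon,\delta)$-close to the exact one.

Take $q=(x,u_\Dx(t,x),F_\Dx(t,x))$. Then \eqref{eq:key} with $p_1=x$ is the bound for $u$, while \eqref{eq:closex} and \eqref{eq:near} give
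\begin{equation*}
|F_\Dx(t,x)-F(t,x)|\leq\mu(t,[x-\delta,x+\delta]).
\end{equation*}
The right-hand side has integral $2F_\infty\delta$ by Fubini's theorem, which proves \eqref{eq:error}. The rate follows from \eqref{eq:N}. In particular $\delta\to0$, so the right-hand side tends to zero unless $x$ is an atom of $\mu(t)$.

It remains to check that $t\mapsto F_\Dx(t)-F(t)$ is continuous in $L^1(\R)$ for fixed $\Dx$. Lemma~\ref{lem:reg} gives $\|F(t)-F(s)\|_1\leq2F_\infty r$. On each closed time step $F_\Dx$ interpolates the second component $\tilde F$ of an exact evolution (note that $\p\p=\p$), whose measure $\tilde\mu$ has no atoms by Remark~\ref{rem:cfl}. Applying Lemma~\ref{lem:reg} to that evolution, we get, once the corresponding $r$ is less than $\frac12\Dx$,
\begin{equation*}
\|F_\Dx(t)-F_\Dx(s)\|_1\leq\Dx\sum_{j\in\Z}|\tilde F(t,x_j)-\tilde F(s,x_j)|\leq\Dx\,\tilde\mu\big(s,\Dx\Z+[-r,r]\big).
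\end{equation*}
As $t\to s$, this tends to $\Dx\,\tilde\mu(s,\Dx\Z)=0$.
\end{proof}

Since the limit is explicit, we can verify directly that it is a solution in the sense of \cite[Definition 2.18]{GNS}, which we recall.

\begin{definition}\label{def:weak}
A conservative solution of \eqref{eq:sys} with initial data $(u_0,F_0)\in\D$ is a family $(u,F)(t)\in\D$, $t\geq0$, of constant total energy $F_\infty$, such that $(u,F)(0)=(u_0,F_0)$, $u\in C^{0,\frac12}([0,T]\times\R)$ for every $T$, and
\begin{align*}
\int_0^\infty\!\!\int_\R\Big(u\phi_t+\tfrac12u^2\phi_x+\big(\tfrac12F-\tfrac14F_\infty\big)\phi\Big)\d x\d t+\int_\R u_0\,\phi(0,\cdot)\d x&=0,\\
\int_0^\infty\!\!\int_\R(\phi_t+u\phi_x)\d\mu(t)\d t+\int_\R\phi(0,\cdot)\d\mu(0)&=0
\end{align*}
for every $\phi\in C_c^\infty([0,\infty)\times\R)$.
\end{definition}

\begin{theorem}\label{thm:weak}
For every $(u_0,F_0)\in\D$, the pair $(u,F)(t)=T_t(u_0,F_0)$ is a conservative solution.
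\end{theorem}

\begin{proof}
The initial condition, membership in $\D$, and conservation of $F_\infty$ hold by construction, and H\"older continuity by Lemma~\ref{lem:reg}. Let $\gamma_0$ be an admissible parametrization of the initial graph and $(y,U,H)(t,\xi)=S_t\gamma_0(\xi)$. In the integrals over $\xi$ below, $\phi$ and its derivatives are evaluated at $(t,y(t,\xi))$. The integrands have compact support, and $y_\xi$, $U$, $H_\xi$ are polynomials in $t$ with coefficients in $L^\infty(\R)$, so we may differentiate under the integral sign. Lemma~\ref{lem:graph} and \eqref{eq:char} give
\begin{equation*}
\frac{\mathrm d}{\mathrm dt}\int\phi\d\mu(t)=\frac{\mathrm d}{\mathrm dt}\int\phi H_\xi\d\xi=\int(\phi_t+u\phi_x)\d\mu(t)
\end{equation*}
and
\begin{align*}
\frac{\mathrm d}{\mathrm dt}\int\phi u\d x&=\frac{\mathrm d}{\mathrm dt}\int\phi Uy_\xi\d\xi\\
&=\int\Big(U\phi_t+U^2\phi_x+\big(\tfrac12H-\tfrac14F_\infty\big)\phi\Big)y_\xi\d\xi+\int\phi UU_\xi\d\xi\\
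&=\int\Big(u\phi_t+\tfrac12u^2\phi_x+\big(\tfrac12F-\tfrac14F_\infty\big)\phi\Big)\d x.
\end{align*}
In the last step we used that $\int\phi UU_\xi\d\xi=-\frac12\int U^2\phi_xy_\xi\d\xi$, and that $H=F(t,y)$ wherever $y_\xi>0$, since the level set of $y$ is a single point there. Integration in $t$ completes the proof.
\end{proof}

Theorems~\ref{thm:conv} and~\ref{thm:weak} contain the main result of \cite{GNS}. For Lipschitz continuous solutions we apply Lemma~\ref{lem:step} with a smaller $m$.

\begin{theorem}\label{thm:lip}
Let $(u,F)$ be a conservative solution that is Lipschitz continuous on $[0,T]\times\R$, and let $L=\sup_{t\in[0,T]}\|F_x(t)\|_\infty$. Then $(u,F)(t)=T_t(u_0,F_0)$ for $t\in[0,T]$, so that such a solution is unique there, and
\begin{equation*}
\|u_\Dx(t)-u(t)\|_\infty\leq\tfrac12\sqrt{LN}\,\Dx,\qquad\|F_\Dx(t)-F(t)\|_\infty\leq L\sqrt N\,\Dx.
\end{equation*}
Both bounds are at most $C(\Dx^{3/4}+\Dx)$, where $C$ depends only on $T$, $F_\infty$, $L$, and $\alpha$.
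\end{theorem}

\begin{proof}
By Definition~\ref{def:weak}, the first equation in \eqref{eq:sys} holds almost everywhere, and $F_t+uF_x=c(t)$ for some function $c$. Integrating over $[s,t]\times[a,a+1]$ and letting $a\to-\infty$ shows that $c=0$. Let $y(t,\xi)$ be the flow of $u$. The map $(t,\xi)\mapsto(t,y(t,\xi))$ is a bi-Lipschitz bijection of $[0,T]\times\R$, so the chain rule holds almost everywhere and $(y,u(t,y),F(t,y))$ solves \eqref{eq:char}. Hence $(u,F)(t)=T_t(u_0,F_0)$.

As observed in \cite{GNS}, the scheme inherits the Lipschitz constant $L$. Indeed, at every stage each increment of the numerical graph is a nonnegative linear combination of increments of the exact graph. This holds initially, it survives $S_\tau$, which acts linearly on increments, and it survives $\p$, because the increments of a polygon are nonnegative combinations of its edge vectors. The inequality $p_3\leq Lp_1$ therefore passes from exact to numerical increments.

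Thus Lemma~\ref{lem:step} applies with $m=L\Dx$, and \eqref{eq:closeQ} holds with $\epsilon=\frac14LN\Dx^2$. The bound for $u$ is \eqref{eq:key}. For $F$, put $e=F_\Dx(t,x)-F(t,x)$ and $h=e/(2L)$. Comparing the numerical point over $x$ with the exact point over $x+h$, we get
\begin{equation*}
-\epsilon\leq h\big(F(t,x+h)-F_\Dx(t,x)\big)\leq Lh^2-he=-\frac{e^2}{4L},
\end{equation*}
that is, $|e|\leq L\sqrt N\Dx$. The last claim follows from \eqref{eq:N}.
\end{proof}

\begin{remark}
The rate in Theorem~\ref{thm:conv} improves if $Q$ is replaced in \eqref{eq:closeQ} by $Q_\lambda(p)=Q(p)-\lambda p_3^2$ with $\lambda>0$. Both \eqref{eq:inv} and \eqref{eq:key} remain valid, every graph is $(\lambda F_\infty^2,0)$-close to itself, and in \eqref{eq:chord} one has $Q_\lambda(b-a)\leq\max_f(f\Dx-\lambda f^2)=\Dx^2/(4\lambda)$. So \eqref{eq:error} also holds with $\epsilon=\lambda F_\infty^2+N\Dx^2/(16\lambda)$ and $\delta=N\Dx+T\sqrt\epsilon$. The choice $\lambda=\sqrt N\Dx/(4F_\infty)$ gives $\epsilon=\frac12F_\infty\sqrt N\Dx$, and hence the rate $\mathcal O(\Dx^{3/8})$. The experiments in \cite[Section 3]{GNS} indicate that the general rate is at best $\mathcal O(\Dx^{1/2})$. We do not know whether that rate holds.
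\end{remark}

\end{document}
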